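\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=1ex,itemsep=0ex}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wei}{\mathbf{w}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the quasi-polynomial time approximation scheme for
Maximum Weight Independent Set in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a disjoint union of paths and subdivided claws. Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e proved that \textsc{Maximum Weight Independent Set} has a quasi-polynomial time approximation scheme and a subexponential-time exact algorithm in $H$-free graphs. Their proof and its later simplifications rest on the three-in-a-tree theorem of Chudnovsky and Seymour.

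We give a short proof of both results that uses neither this theorem nor extended strip decompositions. The only result we import is that a maximum-weight matching can be found in polynomial time. The main new step is an extension lemma: if no induced tree contains three terminals, then a new terminal can be attached to any triangle that joins three terminals without losing this property. Once all such triangles have a terminal attached, the reduction to matching can be read off from the neighborhoods of the terminals.
\end{abstract}

\section{Introduction}

An instance of \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) is a graph $G$ with weights $\wei\colon V(G)\to\mathbb{N}$, and the goal is to find a heaviest set of pairwise nonadjacent vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. By subdividing edges one shows that \textsc{MWIS} is NP-hard in $H$-free graphs unless each component of $H$ is a path or a \emph{subdivided claw}, that is, a tree with exactly three leaves~\cite{Alekseev,Poljak}. For all the remaining graphs $H$, Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} gave a quasi-polynomial time approximation scheme (QPTAS) and an exact algorithm with running time $2^{\Oh(n^{8/9}\log n)}$.

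\paragraph{Our results.}
We give a short proof of these two results, in the following form. The constants in the $\Oh$-notation depend on $H$, and factors polynomial in the bit length of the weights are omitted.

\begin{theorem}\label{thm:main}
Let $H$ be a disjoint union of paths and subdivided claws. Given a weighted $n$-vertex $H$-free graph and $\eps\in(0,1)$, one can find a $(1-\eps)$-approximation to \textsc{MWIS} in time $2^{\Oh(\eps^{-1}\log^4 n)}$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $H$ be a disjoint union of paths and subdivided claws. In $n$-vertex $H$-free graphs, \textsc{MWIS} can be solved exactly in time $2^{\Oh(\sqrt{n}\log n)}$.
\end{theorem}

The overall plan comes from~\cite{CPPT}. After deleting a few neighborhoods, one obtains a graph with three \emph{terminals} that do not lie in a common induced tree. Such a graph resembles a line graph, so solutions for its pieces can be combined by a matching algorithm. The difficulty is to prove the resemblance. So far this has been left to the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}. Its original proof takes more than twenty pages; it builds a decomposition of a subgraph and repairs it whenever further vertices are inserted. The shorter proof of Lai, Lu, and Thorup~\cite{LLT} proceeds similarly, with a stronger invariant.

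We do not maintain any decomposition. Instead, we \emph{add terminals}. To see the idea, consider the line graph of a graph $\Gamma$. For every $x\in V(\Gamma)$, add a terminal adjacent to the edges incident with $x$. No induced tree contains three terminals, and the neighborhoods of the terminals describe $\Gamma$. We show that such terminals can be created one by one in any graph with no induced tree through three terminals, and that this property is the only invariant needed. The neighborhood of each new terminal is found greedily (Lemma~\ref{lem:mark}). When the process stops, the line-graph structure follows from a direct check (Lemma~\ref{lem:labelling}). Since we may choose where the first new terminals go, it is also easy to make all pieces small (Theorem~\ref{thm:claw}).

\paragraph{Earlier work.}
Majewski et al.~\cite{Majewski} simplified the proof of~\cite{CPPT}. They showed that, after deleting $\Oh(\log n)$ neighborhoods, there is an extended strip decomposition whose pieces have at most $n/2$ vertices, and they obtained the running time of Theorem~\ref{thm:main2}. Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP} reduced the number of neighborhoods to a constant; a closely related result is due to Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar~\cite{CCLMS}. The simplest earlier route to Theorems~\ref{thm:main} and~\ref{thm:main2} that we know goes through~\cite{BMNP}, which also underlies the recent work~\cite{CR}. That route yields the running times stated above, so our contribution is the proof and not the bounds. Gartland et al.~\cite{Gartland} gave an exact quasi-polynomial time algorithm by a much longer argument; we do not reprove it. All these works depend on the three-in-a-tree theorem.

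Several of our steps are borrowed. In Section~\ref{sec:algo}, the recursion, the sampling argument for heavy vertices, and the matching gadget are from~\cite{CPPT}, and the branching on vertices of large degree is from Bacs\'o et al.~\cite{Bacso}. Lemma~\ref{lem:basic} is standard~\cite{CS,LLT}. Our strip labellings are a pared-down form of extended strip decompositions, and condition~\ref{l:sep} is close to the notion of a tamed set in~\cite{LLT}. The extremal choice in Claim~\ref{cl:constricted} is of the kind used in proofs of Menger's theorem. In Section~\ref{sec:claw} we use the path of Gy\'arf\'as~\cite{Gyarfas} and place three terminals on it as in~\cite{BMNP}. Vertices with two consecutive neighbors on this path also play a role in~\cite{CCLMS}. We have not seen Lemma~\ref{lem:mark}, or the method of adding terminals, elsewhere.

\paragraph{Organization.}
Section~\ref{sec:prelims} defines strip labellings, and Section~\ref{sec:algo} turns them into algorithms. Section~\ref{sec:terminals} contains the new argument, which constructs labellings by adding terminals. In Section~\ref{sec:claw} we apply it to graphs excluding a subdivided claw and conclude Theorems~\ref{thm:main} and~\ref{thm:main2}.

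\section{Preliminaries}\label{sec:prelims}

We identify induced subgraphs and paths with their vertex sets. A path may consist of a single vertex. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{$\rho$-approximation} is an independent set whose weight is at least $\rho$ times the optimum. By $S_{t,t,t}$ we denote the subdivided claw whose three leaves are at distance $t$ from its vertex of degree three.

\begin{definition}
A \emph{strip labelling} of a graph $G$ consists of a set $W\subseteq V(G)$ and, for each $v\in W$, a two-element set $\lambda(v)$, called the \emph{label} of $v$, and a nonempty subset $\pi(v)\subseteq\lambda(v)$. For all $u,v\in W$ with $\lambda(u)\neq\lambda(v)$ we require:
\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
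\item\label{l:adj} if $\pi(u)\cap\pi(v)\neq\emptyset$, then $u$ and $v$ are adjacent;
\item\label{l:sep} if $\pi(u)\cap\pi(v)=\emptyset$, then every $u$--$v$ path has an internal vertex in $W$.
\end{enumerate}
The components of $G-W$ are the \emph{cells}. For a label $e$ and a nonempty $\sigma\subseteq e$, let
\[W_{e,\sigma}=\{v\in W : \lambda(v)=e \text{ and } \pi(v)\subseteq\sigma\},\]
and let $A_{e,\sigma}$ be the union of $W_{e,\sigma}$ and all cells that have a neighbor in $W_{e,\sigma}$. The \emph{atoms} are the cells and the sets $A_{e,\sigma}$.
\end{definition}

An $n$-vertex graph has at most $3n$ atoms. For the \emph{trivial} labelling, with $W=\emptyset$, the atoms are the components of $G$. A strip labelling restricts to a strip labelling of any induced subgraph, and each atom of the restriction is contained in an original atom.

\section{Small atoms yield a QPTAS}\label{sec:algo}

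\begin{definition}
Let $c\geq 1$. A hereditary graph class is \emph{$c$-divisible} if, given an $n$-vertex graph $G$ from the class, one can find in polynomial time a set $S$ of at most $c$ vertices and a strip labelling of $G-N[S]$ in which every atom has at most $n/2$ vertices.
\end{definition}

\begin{theorem}\label{thm:algo}
In every $c$-divisible class, \textsc{MWIS} can be $(1-\eps)$-approximated in time $2^{\Oh(\eps^{-1}\log^4 n)}$ and solved exactly in time $2^{\Oh(\sqrt n\log n)}$.
\end{theorem}

\subsection{Combining atoms by a matching}

\begin{lemma}\label{lem:matching}
Given a weighted graph $G$, a strip labelling of $G$, and a $\rho$-approximation $I(A)$ in every atom $A$, one can find a $\rho$-approximation in $G$ in polynomial time.
\end{lemma}

\begin{proof}
Call a set $M$ of pairs $(e,\sigma)$ \emph{compatible} if its labels $e$ are distinct and its sets $\sigma$ are pairwise disjoint. Let $\mathcal{A}(M)$ consist of the atoms $A_{e,\sigma}$ for $(e,\sigma)\in M$ and of all cells contained in none of them. If $M$ is compatible, then by~\ref{l:sep} the members of $\mathcal{A}(M)$ are pairwise anticomplete. Hence $\bigcup_{A\in\mathcal{A}(M)}I(A)$ is an independent set of weight
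\begin{equation}\label{eq:weight}
\sum_{C}\wei(I(C))+\sum_{(e,\sigma)\in M}\Bigl(\wei(I(A_{e,\sigma}))-\sum_{C\subseteq A_{e,\sigma}}\wei(I(C))\Bigr),
\end{equation}
where $C$ ranges over cells.

Build an auxiliary graph that has, for each label $e=\{x,y\}$, a triangle on the vertices $x$, $y$, and $e$. Its edges $xy$, $xe$, and $ye$ represent the pairs $(e,e)$, $(e,\{x\})$, and $(e,\{y\})$. The compatible sets are exactly the matchings of this graph. Thus we can maximize~\eqref{eq:weight} with Edmonds' polynomial-time algorithm for maximum-weight matching~\cite{Edmonds}.

Let $O$ be an optimal solution. For every label $e$ occurring on $O\cap W$, let $\sigma_e$ be the union of $\pi(v)$ over the vertices $v\in O\cap W$ with label $e$. By~\ref{l:adj}, the pairs $(e,\sigma_e)$ form a compatible set $M$. Since $\mathcal{A}(M)$ covers $O$, the value of~\eqref{eq:weight} for $M$ is at least $\rho\cdot\wei(O)$.
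\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}}

Both algorithms are recursive and solve graphs with at most one vertex directly.

\paragraph{Approximation scheme.}
Let $n\geq2$ be the number of vertices of the input graph. Fix $\ell=\lceil\log_2 n\rceil$, $\beta=\eps/(c\ell)$, and $m=\lceil\beta^{-1}\ln n\rceil$. A call on an induced subgraph $G$ tries every independent set $J$ of size at most $m$. It applies divisibility to $G-N[J]$, which gives a set $S$ and a labelling of $G-N[J\cup S]$. It then recurses on the atoms, combines the answers by Lemma~\ref{lem:matching}, and adds $J$. The heaviest set found is returned. The recursion has depth at most $\ell$ and each call makes at most $3n(n+1)^m$ further calls, so the running time is $2^{\Oh(\eps^{-1}\log^4 n)}$.

Let $O$ be an optimal solution in $G$; we may assume $\wei(O)>0$. Call a vertex $v$ \emph{heavy} if $\wei(N[v]\cap O)>\beta\cdot\wei(O)$. Sample $m$ vertices of $O$ independently, with probabilities proportional to their weights. For a heavy vertex $v$, the sample misses $N[v]$ with probability less than $(1-\beta)^m\leq 1/n$. So the algorithm tries some $J\subseteq O$ such that $N[J]$ contains all heavy vertices. For this $J$ no vertex of $S$ is heavy, and hence $\wei(N[S]\cap O)\leq(\eps/\ell)\cdot\wei(O)$. If the recursive calls return $\rho$-approximations, then the resulting set has weight at least
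\[\wei(J)+\rho\cdot\bigl(\wei(O)-\wei(J)-(\eps/\ell)\cdot\wei(O)\bigr)\geq\rho\cdot(1-\eps/\ell)\cdot\wei(O).\]
By induction, the final ratio is at least $(1-\eps/\ell)^\ell\geq1-\eps$.

\paragraph{Exact algorithm.}
Consider a call on a graph with $n$ vertices. As long as some vertex $v$ has $|N[v]|>\sqrt n$, branch: either delete $v$, or select $v$ and delete $N[v]$. A branch is determined by its at most $\sqrt n$ selected vertices, so there are at most $(n+1)^{\sqrt n}$ branches. At the end of each branch, apply divisibility to the remaining graph $G$; then $|N[S]|\leq c\sqrt n$. For every independent set $J\subseteq N[S]$, restrict the labelling to $G-N[S\cup J]$, recurse on its atoms, apply Lemma~\ref{lem:matching} with $\rho=1$, and add $J$ and the selected vertices. The choices are exhaustive, so the heaviest set found is optimal. The running time satisfies $f(n)\leq 2^{\Oh(\sqrt n\log n)}\cdot f(\lfloor n/2\rfloor)$, which gives $f(n)=2^{\Oh(\sqrt n\log n)}$. \qed

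\section{Adding terminals}\label{sec:terminals}

Let $F$ be a graph with an independent set $Z$ of \emph{terminals}. A \emph{forbidden tree} is an induced tree with at least three terminals. The pair $(F,Z)$ is \emph{constricted} if it has no forbidden tree.

\begin{lemma}\label{lem:basic}
Let $(F,Z)$ be constricted.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{b:hat} Let $P$ be an induced path between two terminals, and let $R$ be a path, disjoint from $P$, from a terminal to a vertex $v$. If $R\cap N(P)=\{v\}$, then $v$ has exactly two neighbors on $P$, and they are adjacent.
\item\label{b:claw} For no vertex $r$ are there three pairwise anticomplete connected sets in $F-r$, each containing a terminal and a neighbor of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{b:hat} we may assume that $R$ is induced. Delete from $P\cup R$ the vertices of $P$ strictly between the first and the last neighbor of $v$. Unless these two neighbors are distinct and adjacent, a forbidden tree remains. In~\ref{b:claw}, shortest paths from $r$ to a terminal through each of the three sets would form a forbidden tree.
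\end{proof}

\begin{definition}
A \emph{net} is an induced subgraph formed by a triangle $a_1a_2a_3$, three paths $L_1,L_2,L_3$ disjoint from the triangle and from each other, and an edge from each $a_i$ to the first vertex of $L_i$. The last vertex $z_i$ of each $L_i$ must be a terminal, and the net must contain no other terminals. A terminal \emph{marks} the net if its neighbors in the net are exactly $a_1,a_2,a_3$.
\end{definition}

The following lemma is the core of the paper. We prove it in Section~\ref{ss:mark}, after showing how it produces a strip labelling.

\begin{lemma}\label{lem:mark}
Let $(F,Z)$ be constricted, and consider a net with triangle $a_1a_2a_3$ that no terminal marks. In polynomial time one can add to $F$ a new terminal $z$ that marks the net, so that the pair remains constricted and $N(z)\subseteq N(a_1)\cup N(a_2)$.
\end{lemma}

\subsection{From terminals to a labelling}

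For $v\notin Z$ let $\pi(v)=N(v)\cap Z$, and for a set $X$ of non-terminals let $\pi(X)=\bigcup_{v\in X}\pi(v)$. Call $X$ \emph{thin} if it is connected and every terminal has at most one neighbor in $X$. A constricted pair is \emph{saturated} if $|\pi(X)|\leq2$ for every thin set $X$.

\begin{lemma}\label{lem:saturate}
A constricted pair can be made saturated in polynomial time by repeated applications of Lemma~\ref{lem:mark}.
\end{lemma}

\begin{proof}
Suppose that $X$ is thin and $|\pi(X)|\geq3$. By growing a connected subset of $X$ until three terminals have a neighbor in it, we may assume that at most three vertices of $X$ have nonempty $\pi$. So we can search for $X$ by guessing these vertices and testing connectivity through the vertices with empty $\pi$.

Take distinct $z_1,z_2,z_3\in\pi(X)$. They have degree one in the graph induced by $X\cup\{z_1,z_2,z_3\}$. In this graph, let $P$ be a shortest $z_1$--$z_2$ path and $R$ a shortest path from $z_3$ to $N(P)$. By Lemma~\ref{lem:basic}\ref{b:hat}, $P\cup R$ is a net whose triangle lies in $X$. As $X$ is thin, no terminal has two neighbors in this triangle. Apply Lemma~\ref{lem:mark} and repeat. Each round increases the number of pairs of non-terminals with a common neighbor in $Z$, so there are at most $|V(F)\setminus Z|^2$ rounds.
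\end{proof}

A \emph{link} is a thin set $X$ with $|\pi(X)|=2$. Let $W$ be the set of vertices $v$ that have $\pi(v)\neq\emptyset$ and belong to some link $X$, and put $\lambda(v)=\pi(X)$. These can be computed by the same search as above.

\begin{lemma}\label{lem:labelling}
If $(F,Z)$ is saturated, then $\lambda$ is well defined and $(W,\lambda,\pi)$ is a strip labelling of $F-Z$.
\end{lemma}

\begin{proof}
Let $x\in\pi(v)$. If $v$ belonged to links $X,X'$ with $\pi(X)=\{x,y\}\neq\{x,y'\}=\pi(X')$, then $X\cup X'$ would be thin and would violate saturation. So $\lambda$ is well defined. Now let $u,v\in W$ have different labels.

For~\ref{l:adj}, let $x\in\pi(u)\cap\pi(v)$, $\lambda(u)=\{x,y\}$, and $\lambda(v)=\{x,y'\}$. Inside links containing $u$ and $v$, take induced paths $P$ from $u$ to the neighbor of $y$ and $P'$ from $v$ to the neighbor of $y'$. They are not anticomplete, since otherwise $P\cup P'\cup\{x,y,y'\}$ would be an induced path with three terminals. However, $P-u$ is anticomplete to $P'$, since otherwise their union would be a thin set with neighbors $x,y,y'$. Likewise $P'-v$ is anticomplete to $P$. Hence $u$ and $v$ are adjacent.

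For~\ref{l:sep}, take a $u$--$v$ path in $F-Z$ with no internal vertex in $W$. Let $u=v_0,v_1,\ldots,v_k=v$ be its vertices with nonempty $\pi$, in order. If $\pi(v_i)\cap\pi(v_{i+1})=\emptyset$, then the subpath from $v_i$ to $v_{i+1}$ is thin, and so it is a link. Its ends then lie in $W$, so they are $u$ and $v$, and they have the same label, a contradiction. Thus consecutive sets $\pi(v_i)$ intersect. Moreover, $|\pi(v_i)|=1$ for $0<i<k$, as otherwise $\{v_i\}$ would be a link. Therefore $\pi(u)\cap\pi(v)\neq\emptyset$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mark}}\label{ss:mark}

Throughout, $\{i,j,k\}=\{1,2,3\}$, and $P_{ij}$ is the induced path $L_i\cup\{a_i,a_j\}\cup L_j$ between $z_i$ and $z_j$.

No terminal has neighbors in both $L_i\cup\{a_i\}$ and $L_j\cup\{a_j\}$. Indeed, by Lemma~\ref{lem:basic}\ref{b:hat} its neighbors on $P_{ij}$ would be exactly $a_i,a_j$. Its neighbors on $P_{ik}$ would then be exactly $a_i,a_k$, so it would mark the net. Hence, by distributing the terminals outside the net among $L_1,L_2,L_3$, we obtain sets $B_i\supseteq L_i$ such that:
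\begin{itemize}
\item $B=B_1\cup B_2\cup B_3$ contains $Z$, and every component of every $B_i$ contains a terminal;
\item $B_i$ is anticomplete to $B_j\cup\{a_j\}$ whenever $i\neq j$.
\end{itemize}
Add vertices to these sets, one at a time, for as long as both conditions can be kept. Then define
\[K_i=N(B_i)\setminus\bigl(N(B_j)\cup N(B_k)\bigr)\qquad\text{and}\qquad K=K_1\cup K_2\cup K_3.\]
Note that $a_i\in K_i$ and $K\cap B=\emptyset$. Let $F^+$ be obtained from $F$ by adding a terminal $z$ with neighborhood $K$. The terminals remain independent, and $z$ marks the net.

The first three claims concern the graph $F$. The first of them implies $K\subseteq N(a_1)\cup N(a_2)$.

\begin{claim}\label{cl:complete}
Every vertex $u\in K_i$ is adjacent to both $a_j$ and $a_k$.
\end{claim}

\begin{proof}
Since $u$ could not be added to $B_i$, it is adjacent to $a_j$ or $a_k$. It has no neighbor in $L_j\cup L_k$. Apply Lemma~\ref{lem:basic}\ref{b:hat} to $P_{jk}$ and a path from a terminal to $u$ through $B_i$.
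\cqed\end{proof}

\begin{claim}\label{cl:far}
If $r\in N(B_i)\cap N(B_j)$, then every path from $r$ to $K_k$ has an internal vertex in $N(B)$.
\end{claim}

\begin{proof}
Otherwise, let $X$ be such a path with $r$ removed. It contains a vertex outside $B$ and avoids $N(B_i)\cup N(B_j)$, so it is anticomplete to $B_i\cup B_j$. Suitable components of $B_i$, $B_j$, and $X\cup B_k$ now contradict Lemma~\ref{lem:basic}\ref{b:claw}.
\cqed\end{proof}

The next claim says that, away from $L_i$, the vertex $a_i$ can play the role of $z$.

\begin{claim}\label{cl:twin}
Let $Q$ be a path from a vertex $s$ to a terminal such that $Q$ is anticomplete to $L_i$ and $Q-s$ avoids $K$. Then $s\in K$ if and only if $s$ is adjacent to $a_i$.
\end{claim}

\begin{proof}
Say $i=3$, and let $Q$ be a shortest counterexample. Then $a_3\notin Q$, and by minimality $a_3$ has no neighbor in $Q-s$. There are two cases.
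\begin{enumerate}[(i)]
\item $s\in K$ and $s$ is not adjacent to $a_3$. By Claim~\ref{cl:complete}, $s\in K_3$ and $s$ is adjacent to $a_1$ and $a_2$. Put $u=s$ and $Q'=Q-s$.
\item $s\notin K$ and $s$ is adjacent to $a_3$. Put $u=a_3$ and $Q'=Q$.
\end{enumerate}
In both cases $Q'$ avoids $K$ and leads from a neighbor of $u\in K_3$ to a terminal. After possibly swapping the indices $1$ and $2$, we shall find a path $R\subseteq Q'\cup B_1$ from the first vertex of $Q'$ to a terminal that is anticomplete to $B_2\cup\{a_2\}$. The path $R\cup\{s\}$ is then disjoint from $P_{23}$, and the only edge between them is $sa_2$ in case~(i) and $sa_3$ in case~(ii). This contradicts Lemma~\ref{lem:basic}\ref{b:hat}.

If $Q'$ avoids $N(B)$, then $Q'\subseteq B$, because $Q'$ contains a terminal. As $u\in K_3$ has a neighbor in $Q'$, we get $Q'\subseteq B_3$, and we take $R=Q'$.

Otherwise, let $Q''$ be the initial segment of $Q'$ that ends at its first vertex $r$ in $N(B)$. Since $r\notin K$, it has neighbors in at least two of $B_1,B_2,B_3$. By Claim~\ref{cl:far} applied to $Q''\cup\{u\}$, it does not have neighbors in both $B_1$ and $B_2$. So we may assume that $r\in N(B_1)\cap N(B_3)$ and $r\notin N(B_2)$. By Claim~\ref{cl:far} again, $a_2\in K_2$ has no neighbor in $Q''$. Also, the path $Q''\cup\{u\}$ starts outside $B_2$ and avoids $N(B_2)$, so it is anticomplete to $B_2$. We obtain $R$ by extending $Q''$ through $B_1$ to a terminal.
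\cqed\end{proof}

\begin{claim}\label{cl:constricted}
The pair $(F^+,Z\cup\{z\})$ is constricted.
\end{claim}

\begin{proof}
Suppose not. Let $L=L_1\cup L_2\cup L_3$, and choose a forbidden tree $T$ in $F^+$ that minimizes $|T\setminus L|$ and, subject to this, $|T|$. Then $T$ has exactly three terminals, one of which is $z$, and every leaf of $T$ is a terminal. Fix $i$ with $z_i\notin T$.

Suppose first that $L_i$ is anticomplete to $T$. From any $s\in T-z$ we can walk in $T$ away from $z$ until we reach a leaf. Since $T$ is induced, this path has no vertex in $K$ except possibly $s$. By Claim~\ref{cl:twin}, the vertices $a_i$ and $z$ thus have the same neighbors in $T-z$. Then $(T-z)\cup\{a_i\}\cup L_i$ is a forbidden tree in $F$, a contradiction.

So we may follow $L_i$ from $z_i$ to the first vertex $v$ with a neighbor in $T$. Let $R$ be this subpath, which is disjoint from $T$, and let $Y=N(v)\cap T$. Note that $z\notin Y$. We show that $T\cup R$ contains a forbidden tree that misses a vertex of $T\setminus L$. As $R\subseteq L$, this contradicts the choice of $T$.

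If $|Y|=1$, then $T\cup R$ is an induced tree with four terminals. If $z$ is a leaf of $T$, delete $z$. Otherwise $T-z$ has two components, each with one terminal and a vertex of $K$; delete the one that avoids $Y$. Either way three terminals remain, and we have deleted a vertex outside $L$.

Let $|Y|\geq2$. It suffices to find a connected set $X\subseteq T$ that meets $Y$ and contains exactly one terminal, such that every component of $T-X$ contains exactly one vertex of $Y$. Indeed, $(T-X)\cup R$ is then a forbidden tree. Moreover $X\not\subseteq L$, because a connected subset of $L$ containing a neighbor of $v$ lies in $L_i$, and $L_i$ contains no terminal of $T$.

View $T$ as three \emph{branches}, that is, paths from a common vertex $b$ to the three terminals, one of which may consist of $b$ alone. If $Y$ lies in a single branch, let $X$ be the part of this branch strictly beyond the vertex of $Y$ nearest to $b$. Otherwise, two branches meet $Y\setminus\{b\}$. Let $E_1$ and $E_2$ be their shortest final segments that meet $Y$. Take $X=E_1$ if $|Y|=2$, and $X=T-(E_1\cup E_2)$ if $|Y|\geq3$.
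\cqed\end{proof}

The sets $B_i$ were built greedily, so $K$ is found in polynomial time. This proves Lemma~\ref{lem:mark}. \qed

\section{Excluding a subdivided claw}\label{sec:claw}

\begin{theorem}\label{thm:claw}
For every $t\geq1$, the class of $S_{t,t,t}$-free graphs is $(3t+6)$-divisible.
\end{theorem}

\begin{proof}
Let $G$ be an $n$-vertex $S_{t,t,t}$-free graph. Call a set \emph{big} if it has more than $n/2$ vertices; any two big sets intersect. If $G-N[S]$ has no big component for some $S$ of size at most $3t+6$, then the trivial labelling will do. In particular, we may assume that $G$ has a big component $D_0$.

We first build a Gy\'arf\'as path. Pick $q_1\in D_0$. Suppose we have an induced path $q_1,\ldots,q_i$ with $q_i\in N[D_{i-1}]$. If $G-N[\{q_1,\ldots,q_i\}]$ has a big component $D_i$, then $D_i\subsetneq D_{i-1}$, and we pick $q_{i+1}\in D_{i-1}\cap N(D_i)$. This vertex is adjacent to $q_i$ and to no earlier vertex of the path. The process ends with an induced path $Q=(q_1,\ldots,q_k)$ such that $G-N[Q]$ has no big component. If $k\leq3t+2$, take $S=Q$. Otherwise let $D=D_{k-1}$. This is a big component of $G-N[Q-q_k]$, and $q_k\in N(D)$.

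Cut $Q$ into consecutive nonempty subpaths
\[T_1,\quad P,\quad T_2,\quad \{q_{k-t-1}\},\quad T_3,\quad \{q_k\},\qquad\text{where } |T_1|=|T_2|=|T_3|=t.\]
Put $S_0=Q\setminus P$, so that $|S_0|=3t+2$, and
\[U=\bigl(V(G)\setminus N[S_0\setminus\{q_k\}]\bigr)\cup P\cup\{q_k\}.\]
Note that $D\subseteq U$. Exactly one edge joins $T_i$ to $U$, and it is incident with an end $z_i$ of $T_i$. Let $Z=\{z_1,z_2,z_3\}$ and $F=G[U\cup Z]$. The pair $(F,Z)$ is constricted: the terminals have degree one, so a forbidden tree together with the pairwise anticomplete paths $T_1,T_2,T_3$ would contain an induced $S_{t,t,t}$.

Let $\partial=(N(D)\cap U)\setminus\{q_k\}$. Every $h\in\partial$ lies in $N[Q-q_k]$ and not in $P$, so it has a neighbor in $P$. Let $R_h$ be a shortest $z_3$--$h$ path with interior in $D\cup\{q_k\}$. Its only vertex with a neighbor on the path $P\cup\{z_1,z_2\}$ is $h$. By Lemma~\ref{lem:basic}\ref{b:hat}, these two paths form a net whose triangle contains $h$. Using Lemma~\ref{lem:mark}, we make sure that this net is marked for every $h\in\partial$. We then saturate the pair by Lemma~\ref{lem:saturate} and obtain from Lemma~\ref{lem:labelling} a strip labelling $(W,\lambda,\pi)$ of $G[U]$. Restrict it to the induced subgraph $G_0=G-N[S_0]$.

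\begin{claim}\label{cl:cells}
No cell of $G_0$ is big.
\end{claim}

\begin{proof}
Let $h\in\partial$, and let $x$ be a terminal that marks its net. The only neighbor of $x$ on $R_h$ is $h$. Follow $R_h$ from $h$ to the first vertex adjacent to a terminal other than $x$; this happens at $q_k$ at the latest. This subpath is thin, so by saturation it is a link. Hence $\partial\subseteq W$.

Since also $q_k\notin G_0$, a cell that meets $D$ is contained in $D$. It then avoids $N[Q]$, so it is not big. A cell disjoint from $D$ is not big either.
\cqed\end{proof}

If no atom of $G_0$ is big, return $S_0$ and this labelling. Otherwise, some atom $A=A_{e,\sigma}$ is big. Let $X$ be the set of vertices of $G_0$ adjacent to one of the two terminals in $e$. The terminals $z_1,z_2,z_3$ have no neighbors in $G_0$, and the others come from Lemma~\ref{lem:mark}. So we have a set $S_1$ of at most four vertices of $G$ with $X\subseteq N[S_1]$.

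Clearly $W_{e,\sigma}\subseteq X$. If a vertex $v$ of $G_0$ lies in $N(C)$ for a cell $C\subseteq A$, then either $\lambda(v)=e$ or, by~\ref{l:sep}, $\pi(v)$ meets $\sigma$. In both cases $v\in X$. Hence every component of $G_0-X$ lies in a cell or is disjoint from $A$, and by Claim~\ref{cl:cells} it is not big. Return $S_0\cup S_1$ and the trivial labelling. All steps take polynomial time.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}

Let $t=|V(H)|$, so that $H$ is an induced subgraph of the disjoint union of $t$ copies of $S_{t,t,t}$. Given an $H$-free graph, repeatedly find an induced $S_{t,t,t}$ by brute force and delete its closed neighborhood. The copies found are pairwise anticomplete, so there are at most $t-1$ of them. Apply Theorem~\ref{thm:claw} to the remaining graph, and add the vertices of the copies to the set $S$ it returns. This shows that the class of $H$-free graphs is $c$-divisible for $c=(t-1)(3t+1)+3t+6$. Both theorems now follow from Theorem~\ref{thm:algo}. \qed

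\end{document}
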